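\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[a4paper,top=3cm,bottom=2cm,left=2cm,right=2cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{hypo}{Hypothesis}

\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\pO}{\partial\Omega}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rp}{r_{\perp}}
\newcommand{\rt}{r_{\parallel}}
\newcommand{\MBC}{\textbf{(MBC)}}
\newcommand{\CLBC}{\textbf{(CLBC)}}
\renewcommand{\d}{\mathrm{d}}

\title[Slow Particles and Degenerate Kinetic Equations]{Slow Particles and the Relaxation of Degenerate Linear Kinetic Equations with Non-Isothermal Walls: a Short Proof}
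\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the degenerate linear Boltzmann equation in a bounded $C^2$ domain of $\R^d$, with a Maxwell or Cercignani-Lampis wall at variable temperature. Bernou proved that two solutions of equal mass approach each other in $L^1$ at rate $t^{-p}$ for every $p<d$, and exponentially fast when the collision frequency is bounded below. We give a short self-contained proof. The $L^1$ distance contracts up to the mass of the slow particles, and this mass is bounded by a small convolution of the distance at earlier times. An induction then replaces the weighted Lyapunov inequalities, Harris' theorems and interpolation. The argument reaches the endpoint $p=d$, needs no moment assumption, and gives the exponential decay in the operator norm of $L^1$. We also show that the weighted integrability asserted for the steady state can fail when collisions degenerate, and we find the correct range of exponents.
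\end{abstract}

\maketitle

\section{Introduction}

\subsection{Model}
Let $\Omega\subset\R^d$, $d\ge2$, be a bounded connected open set of class $C^2$, with diameter $D$ and outward unit normal $n_x$. Put $G=\Omega\times\R^d$ and $\Sigma_\pm=\{(x,v)\in\pO\times\R^d:\pm v\cdot n_x>0\}$. We are interested in the large-time behavior in $L^1(G)$ of
\begin{equation}\label{eq:main}
\left\{\begin{array}{ll}
\partial_tf+v\cdot\nabla_xf=\mathcal C_+f-\sigma f\quad&\text{in }\R_+\times G,\\
\gamma_-f=K\gamma_+f&\text{on }\R_+\times\Sigma_-,\\
f_{|t=0}=f_0&\text{in }G,
\end{array}\right.
\end{equation}
where $\gamma_\pm f$ is the trace on $\Sigma_\pm$. Our notation follows Bernou \cite{B}.

\subsection{The collision operator}
The gain term and the collision frequency are built from a measurable kernel $k\ge0$:
\[
\mathcal C_+f(x,v)=\int_{\R^d}k(x,v',v)f(x,v')\,\d v',\qquad \sigma(x,v)=\int_{\R^d}k(x,v,v')\,\d v'.
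\]
The kernel may vanish on part of $\Omega$, or everywhere.

\subsection{Boundary conditions}
Two choices of $K$ are considered.
\begin{itemize}
\item \textbf{The Cercignani-Lampis condition \CLBC.} Here $Kh(x,v)=\int_{\{u\cdot n_x>0\}}h(x,u)R(u\to v;x)|u\cdot n_x|\,\d u$. Writing $v_\perp,v_\parallel$ for the normal and tangential parts of $v$, and $\vartheta_\perp=\theta(x)\rp$, $\vartheta_\parallel=\theta(x)\rt(2-\rt)$,
\begin{align*}
R(u\to v;x)&=\frac1{\vartheta_\perp}\exp\Big(-\frac{|v_\perp|^2+(1-\rp)|u_\perp|^2}{2\vartheta_\perp}\Big)I_0\Big(\frac{\sqrt{1-\rp}\,u_\perp\cdot v_\perp}{\vartheta_\perp}\Big)\\
&\qquad\times(2\pi\vartheta_\parallel)^{-\frac{d-1}2}\exp\Big(-\frac{|v_\parallel-(1-\rt)u_\parallel|^2}{2\vartheta_\parallel}\Big),
\end{align*}
where $I_0(y)=\frac1\pi\int_0^\pi e^{y\cos s}\,\d s$ and $\theta$ is the wall temperature.
\item \textbf{The Maxwell condition \MBC.} With $\eta_x(v)=v-2(v\cdot n_x)n_x$,
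\[
Kh(x,v)=\beta(x)M(x,v)\int_{\{u\cdot n_x>0\}}h(x,u)|u\cdot n_x|\,\d u+(1-\beta(x))\,h(x,\eta_x(v)).
\]
The temperature enters through the dependence of $M$ on $x$.
\end{itemize}

\subsection{Assumptions and main results}

\begin{hypo}\label{H1}
One of the following holds.
\begin{enumerate}
\item Case \CLBC: $(\rp,\rt)\in(0,1]\times(0,2)$, and $\theta:\pO\to(0,\infty)$ is continuous.
\item Case \MBC: $\beta$ is measurable with $0<\beta_0\le\beta\le1$, and $M$ is positive, continuous and bounded on $\Sigma_-$, with $\int_{\{v\cdot n_x<0\}}M(x,v)|v\cdot n_x|\,\d v=1$ for all $x\in\pO$.
\end{enumerate}
\end{hypo}

\begin{hypo}\label{H2}
There are finite constants $k_\infty,\sigma_\infty$ with $k\le k_\infty$ and $\sigma\le\sigma_\infty$.
\end{hypo}

\begin{hypo}\label{H3}
There is $\sigma_0>0$ with $\sigma\ge\sigma_0$.
\end{hypo}

Changing $k$ for $x$ in a null set does not affect \eqref{eq:main}, so we take these bounds to hold everywhere. The three hypotheses are implied by their namesakes in \cite{B}, where in addition $d\le3$, $\sigma$ depends only on $x$, and $k$ and $M$ satisfy moment conditions.

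Let $(S_t)_{t\ge0}$ be the semigroup of \eqref{eq:main}, see Section \ref{sec:semigroup}, and $\langle f\rangle=\int_Gf$. We measure the concentration of $f$ at small speeds by
\[
[f]_p:=\|f\|_{L^1}+\sup_{\rho>0}\rho^{-p}\int_{\{|v|<\rho\}}|f|\,\d x\,\d v .
\]
The results of \cite{B} are stated in the spaces $L^1_{m_p}(G)$, with norm $\|f\|_{m_p}=\|fm_p\|_{L^1}$, where
\[
m_p(x,v)=\Big(e^2+\frac{D}{c_4|v|}-\tau(x,-v)+|v|^{2\delta}\Big)^p,\qquad\tau(x,v)=\inf\{t>0:x+tv\in\pO\},
\]
for some $c_4\in(0,1)$ and $\delta\in(0,\frac1{2d})$. Since $\tau(x,-v)\le D/|v|$, the weight $m_p$ is comparable to $1+|v|^{-p}+|v|^{2\delta p}$. Markov's inequality therefore gives
\begin{equation}\label{eq:compare}
\|f\|_{L^1}\le[f]_p\le C\|f\|_{m_p}.
\end{equation}

\begin{thm}\label{thm:1}
Under Hypotheses \ref{H1} and \ref{H2}, for every $p\in(0,d]$ there is $C>0$ such that, for all $t\ge0$ and all $f,g\in L^1(G)$ with $\langle f\rangle=\langle g\rangle$,
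\begin{equation}\label{eq:poly}
\|S_tf-S_tg\|_{L^1}\le\frac{C}{(1+t)^p}\,[f-g]_p.
\end{equation}
If Hypothesis \ref{H3} also holds, there are $C,\kappa>0$ such that, for the same $t,f,g$,
\begin{equation}\label{eq:exp}
\|S_tf-S_tg\|_{L^1}\le Ce^{-\kappa t}\|f-g\|_{L^1}.
\end{equation}
\end{thm}

By \eqref{eq:compare}, this contains the main theorem of Bernou \cite[Theorem 2]{B}, in which $p<d$ and both right-hand sides carry the norm $\|f-g\|_{m_p}$. (Statement numbers refer to the arXiv text of \cite{B}; we have not compared it with the journal version.) The consequences for the steady state are as follows.

\begin{thm}\label{thm:2}
Assume Hypotheses \ref{H1} and \ref{H2}.
\begin{enumerate}[i.]
\item Problem \eqref{eq:main} has exactly one steady state $f_\infty\in L^1(G)$ with $f_\infty\ge0$ and $\langle f_\infty\rangle=1$. It satisfies $[f_\infty]_{d-1}<\infty$, and $f_\infty\in L^1_{m_p}(G)$ for all $p\in(0,d-1)$.
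\item For $p\in(0,d]$ and $\langle f\rangle=1$, we have $\|S_tf-f_\infty\|_{L^1}\le C(1+t)^{-p}[f-f_\infty]_p$.
\item Under Hypothesis \ref{H3}, $f_\infty\in L^1_{m_p}(G)$ for all $p\in(0,d)$, and $\|S_tf-f_\infty\|_{L^1}\le Ce^{-\kappa t}\|f-f_\infty\|_{L^1}$ whenever $\langle f\rangle=1$.
\end{enumerate}
\end{thm}

This covers \cite[Theorem 3]{B} with one exception. It is asserted there that $f_\infty\in L^1_{m_p}(G)$ for all $p<d$ even without Hypothesis \ref{H3}. That assertion is false in general.

\begin{thm}\label{thm:3}
Let $\Omega$ be the unit ball, with condition \MBC, $\beta\equiv1$ and $M(v)=(2\pi)^{-\frac{d-1}2}e^{-|v|^2/2}$. Let
\[
k(x,v,v')=\one_{\{|v'|<\exp(-1/|x|)\}}.
\]
Then $f_\infty\notin L^1_{m_p}(G)$ for every $p>d-1$. Moreover, for such $p$ and any probability density $f$ supported in $\{|v|\ge1\}$, we have $t^p\|S_tf-f_\infty\|_{L^1}\to\infty$ as $t\to\infty$.
\end{thm}

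For $d\in\{2,3\}$ this example satisfies Hypotheses 1 and 2 of \cite{B}, moment conditions included.

\begin{rmk}[Doeblin's condition]
We obtain \eqref{eq:exp} from a Doeblin condition on the whole phase space. Whether such a condition holds was left open in \cite[Remark 9]{B}.
\end{rmk}

\begin{rmk}[Constants]
All constants can be traced back to the data and to one geometric quantity, the infimum on a compact set of the kernel $U$ in the proof of Proposition \ref{prop:doeblin}. The argument of \cite{B} also uses compactness at this stage.
\end{rmk}

\subsection{Context and previous results}
Without collisions, slow particles prevent exponential decay. Aoki and Golse \cite{AG} proved a first polynomial rate, and Kuo, Liu and Tsai \cite{KLT} found the rate $t^{-d}$ in symmetric domains. General $C^2$ domains were treated by Bernou and Fournier \cite{BF} with a coupling, and by Bernou \cite{B20,B21} with the subgeometric Harris theorem in the form of Ca\~nizo and Mischler \cite{CM}. Lods and Mokhtar-Kharroubi \cite{LM} developed a Tauberian approach for diffuse walls. With degenerate collisions on the torus, Evans and Moyano \cite{EM} used Doeblin's theorem.

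For \eqref{eq:main} in the present generality, the only proof we know is that of \cite{B}. It establishes weighted Lyapunov inequalities by means of trace estimates and of a lemma from \cite{B21}. It takes the Doeblin-Harris condition from the proofs in \cite{B20,B21}. It then applies a subgeometric and a geometric Harris theorem, and interpolates to reach small exponents.

Several of our ingredients come from these and related works. The particle description and the change of variables between two reflections are as in \cite{BF}. The Gaussian representation of \CLBC, and the observation that such a wall slows fast particles down, are in \cite{B21}. Discarding collisions in the lower bound, at the price of a factor $e^{-\sigma_\infty t}$, is done in \cite{B}. The connectivity statement in Lemma \ref{lem:chords} is in substance due to S.~N.~Evans \cite{E}, see also \cite{CPSV}; we include a short proof for $C^2$ domains. The closest precedent for \eqref{eq:contraction} below is the lower bound with a defect due to slow particles of Jin and Kim \cite{JK}, who control the defect by weighted $L^1$ estimates. The splitting \eqref{eq:duhamel} and the convolution bound \eqref{eq:conv} are standard in semigroup theory and renewal theory.

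\subsection{Contributions}
The main simplification is to bound the slow mass by the past values of the very norm under study. No weighted norm has to be propagated, and all exponents $p\in(0,d]$ are handled by the same induction. The second simplification is a count of reflections, Lemma \ref{lem:count}, which is uniform in the initial state. It treats both walls at once and removes all weights at large velocities. No estimate from the works above is used. The lower bounds of \cite[Theorem 4]{B} are a separate matter and are not revisited.

\subsection{Strategy and plan of the paper}
Take a large time step $T$, and call a particle slow if $|v|<3D/T$. For $\langle f\rangle=0$, let $F_n=\|S_{nT}f\|_{L^1}$, and let $L_n$ be the part of this norm carried by slow particles. We show that
\[
F_{n+1}\le(1-c_T)F_n+2c_TL_n,\qquad L_n\le\frac{C[f]_p}{(n+1)^p}+\frac C{T^{d-1}}\sum_{j<n}\frac{F_j}{(n-j)^d}.
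\]
The first inequality is Doeblin's argument. The second holds because speeds below $\rho$ are created at rate $O(\rho^d)$ and last for a time $O(1/|v|)$. The constant $c_T$ may be tiny, but it multiplies the error $L_n$ as well as the gain. It therefore suffices that $T^{1-d}$ be small.

Section \ref{sec:setting} describes the particle and counts its reflections. Section \ref{sec:speeds} estimates its speed. Theorems \ref{thm:1} and \ref{thm:2} are proved in Section \ref{sec:proofs}, and Theorem \ref{thm:3} in Section \ref{sec:counter}.

\subsection{Notations}
The surface measure on $\pO$ is $\d\zeta$. Constants $C,c>0$ may change from line to line. They depend only on the data and on the exponents involved, unless a subscript indicates otherwise. In case \CLBC{} we set $\beta_0=1$. Hypotheses \ref{H1} and \ref{H2} are in force throughout.

\section{Setting and well-posedness}\label{sec:setting}

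\subsection{The particle}
We define a right-continuous Markov process $Z_t=(X_t,V_t)$ on $G\cup\Sigma_-$, and write $\PP_z$ for its law when $Z_0=z$. The particle moves in a straight line at velocity $V_t$, except for two kinds of jumps.
\begin{itemize}
\item \emph{Collisions.} An independent Poisson clock of rate $\sigma_\infty$ rings $N_t$ times in $[0,t]$. At a ring in state $(x,v)$, with probability $\sigma(x,v)/\sigma_\infty$, a new velocity is drawn with density $k(x,v,\cdot)/\sigma(x,v)$.
\item \emph{Reflections.} On reaching $x\in\pO$ with velocity $u$, the particle leaves with a velocity of law $Q_{x,u}$, carried by $\{v\cdot n_x<0\}$. In case \CLBC, $Q_{x,u}$ has density $R(u\to v;x)|v\cdot n_x|$. In case \MBC, the velocity is drawn with density $M(x,v)|v\cdot n_x|$ with probability $\beta(x)$, and otherwise the reflection is \emph{specular}: $v=\eta_x(u)$. By convention it is never specular if $u\cdot n_x=0$.
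\end{itemize}
The $j$-th reflection occurs at time $t_j$ and position $x_j$, with incoming velocity $u_j$ and outgoing velocity $v_j$. A \emph{redraw} is a collision or a non-specular reflection. The speed is constant between redraws.

In case \CLBC, polar coordinates in $\R^2$ and the definition of $I_0$ show that $Q_{x,u}$ is the law of $Y_\parallel-|Y_\perp|n_x$. Here $Y=(Y_\parallel,Y_\perp)\in n_x^\perp\times\R^2\simeq\R^{d+1}$ is Gaussian, with mean $\big((1-\rt)u_\parallel,\sqrt{1-\rp}\,|u_\perp|,0\big)$ and covariance $\vartheta_\parallel\mathrm{Id}\oplus\vartheta_\perp\mathrm{Id}$. The outgoing speed is $|Y|$. As $\theta$ is bounded above and below,
\begin{equation}\label{eq:gauss}
\EE|Y|\le|\EE Y|+C\le\lambda|u|+C,\qquad\lambda:=\max\big(|1-\rt|,\sqrt{1-\rp}\big)<1 .
\end{equation}

\subsection{Control of the reflections}
Fix $\alpha\in(0,1)$ and set
\[
\phi(v)=(1+|v|)^{-\alpha},\qquad\Gamma_x=\{v\in\R^d:|v+2n_x|\le1\},\qquad Q_{x,u}\phi=\int\phi\,\d Q_{x,u}.
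\]
Since $\Omega$ satisfies a uniform interior ball condition, there is $\tau_0>0$ with $\tau(x,v)\ge\tau_0$ for all $x\in\pO$ and $v\in\Gamma_x$. The next lemma collects what we need about the wall.

\begin{lemma}\label{lem:wall}
There are $\epsilon\in(0,1)$ and positive continuous functions $a$ on $\R^d$ and $b$ on $\Sigma_-$ such that, for all $x,u$ and all $\rho\le1$,
\begin{gather}
Q_{x,u}(\d v)\ge a(u)\,b(x,v)\,\d v,\label{eq:W1}\\
\phi(u)\le(1-\epsilon)\,Q_{x,u}\phi+C\,Q_{x,u}(\Gamma_x),\label{eq:W2}\\
Q_{x,u}(\text{non-specular},\ |v|<\rho)\le C\rho^{d+1}\,Q_{x,u}\phi.\label{eq:W3}
\end{gather}
\end{lemma}

\begin{proof}
The set $\{(x,v):x\in\pO,\,v\in\Gamma_x\}$ is compact in $\Sigma_-$, so \eqref{eq:W1} implies $Q_{x,u}(\Gamma_x)\ge c\,a(u)$.

\textbf{Case \MBC.} Take $a=1$ and $b=\beta_0M|v\cdot n_x|$. Then $Q_{x,u}(\Gamma_x)\ge c$, hence also $Q_{x,u}\phi\ge c$. Now \eqref{eq:W2} holds because $\phi\le1$, and \eqref{eq:W3} because $M$ is bounded.

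\textbf{Case \CLBC.} Since $I_0\ge1$, we may take $a=e^{-C|u|^2}$ and $b=c|v\cdot n_x|e^{-C|v|^2}$. By Jensen's inequality and \eqref{eq:gauss},
\[
Q_{x,u}\phi\ge(C+|\EE Y|)^{-\alpha}\ge(C+\lambda|u|)^{-\alpha}.
\]
As $\lambda<1$, this gives $\phi(u)\le(1-\epsilon)Q_{x,u}\phi$ for large $|u|$. For bounded $|u|$ we have $Q_{x,u}(\Gamma_x)\ge c$, and \eqref{eq:W2} follows. On the unit ball of $\R^{d+1}$, the Gaussian density of $Y$ is at most $C(1+|\EE Y|)^{-1}\le C\,Q_{x,u}\phi$. This gives \eqref{eq:W3}.
\end{proof}

\begin{lemma}[Counting the reflections]\label{lem:count}
For every initial state $z$, reflections almost surely do not accumulate in finite time, and
\begin{equation}\label{eq:count}
\EE_z\sum_{t_j\le t}\phi(v_j)\le C(1+t)\qquad\text{for all }t\ge0 .
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: the bound.} Let $J$ be the number of $j\le n$ with $t_j\le t$. If the clock does not ring between $t_j$ and $t_{j+1}$, then $u_{j+1}=v_j$, and moreover $t_{j+1}-t_j\ge\tau_0$ when $v_j\in\Gamma_{x_j}$. Since $0\le\phi\le1$, every path satisfies
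\[
\sum_{j\le J}\big(\phi(v_j)-\phi(u_j)\big)\le1+N_t,\qquad\sum_{j\le J}\one_{\Gamma_{x_j}}(v_j)\le1+N_t+\frac t{\tau_0}.
\]
The event $\{j\le J\}$ is decided before $v_j$ is drawn. So \eqref{eq:W2} and the second inequality give
\[
\EE_z\sum_{j\le J}\phi(u_j)\le(1-\epsilon)\,\EE_z\sum_{j\le J}\phi(v_j)+C(1+t).
\]
With the first inequality we get $\epsilon\,\EE_z\sum_{j\le J}\phi(v_j)\le C(1+t)$. Letting $n\to\infty$ yields \eqref{eq:count}.

\textbf{Step 2: no accumulation.} The motion between two rings is collisionless, so we may assume $k=0$ and $V_0\ne0$. Then $\liminf_j|v_j|<\infty$ almost surely. In case \MBC{} this follows from $Q_{x,u}(\Gamma_x)\ge c$. In case \CLBC{} it follows from Fatou's lemma, since $\EE_z|v_j|$ is bounded by \eqref{eq:gauss}. Hence $\sum_j\phi(v_j)=\infty$, and \eqref{eq:count} forces $t_j\to\infty$.
\end{proof}

\subsection{Associated semigroup}\label{sec:semigroup}
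Identifying densities with measures, we have
\begin{equation}\label{eq:S}
S_tf=\int_G\PP_z(Z_t\in\cdot\,)\,f(z)\,\d z .
\end{equation}
We recall the standard reason. Put $\tau_-=\tau(x,-v)$ and $e_s=\exp(-\int_0^s\sigma(x-s'v,v)\,\d s')$. Integrated along the characteristics, \eqref{eq:main} reads, almost everywhere in $G$ and on $\Sigma_+$,
\begin{align*}
f(t,x,v)&=\one_{\{t<\tau_-\}}e_t\,f_0(x-tv,v)+\one_{\{t\ge\tau_-\}}e_{\tau_-}(K\gamma_+f)(t-\tau_-,x-\tau_-v,v)\\
&\qquad+\int_0^{t\wedge\tau_-}e_s\,(\mathcal C_+f)(t-s,x-sv,v)\,\d s .
\end{align*}
For $f_0\ge0$, successive substitutions produce a series of non-negative terms, whose sum is the smallest non-negative solution. Grazing rays form a null set by Sard's theorem, and off this set
\begin{equation}\label{eq:flux}
\d x\,\d v=|v\cdot n_y|\,\d s\,\d\zeta(y)\,\d v\qquad\text{for }x=y+sv,\quad(y,v)\in\Sigma_-,\quad0<s<\tau(y,v).
\end{equation}
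With this change of variables, the term of order $n$ is the density of $Z_t$ on the event that exactly $n$ jumps occur in $[0,t]$. By Lemma \ref{lem:count} the sum has mass $\langle f_0\rangle$. It is therefore the only non-negative solution that conserves mass.

Thus \eqref{eq:S} defines a positive, mass-preserving contraction semigroup on $L^1(G)$, which is the semigroup of \cite{B} under the hypotheses made there. The non-negative integrable steady states are exactly its non-negative fixed points.

\section{Slow and fast particles}\label{sec:speeds}

Let $\xi$ be the time of the first redraw, and $\omega=\beta_0/D$.

\begin{prop}\label{prop:speeds}
For all $z=(x,v)$, $t\ge0$, $\rho>0$ and $\alpha\in(0,1)$,
\begin{gather}
\PP_z(\xi>t)\le Ce^{-\omega t|v|},\label{eq:survive}\\
\PP_z(\xi\le t,\ |V_t|<\rho)\le C(1+t)\rho^d,\label{eq:slow}\\
\EE_z\int_0^t|V_s|^{1-\alpha}\,\d s\le C(1+t).\label{eq:fast}
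\end{gather}
Under Hypothesis \ref{H3}, we also have $\PP_z(\xi>t)\le e^{-\sigma_0t}$.
\end{prop}

\begin{proof}
On $\{\xi>t\}$ the particle makes at least $\lfloor t|v|/D\rfloor$ reflections, all specular. Each reflection is specular with conditional probability at most $1-\beta_0\le e^{-\beta_0}$. This proves \eqref{eq:survive}. Under Hypothesis \ref{H3}, collisions occur at rate at least $\sigma_0$, which proves the last claim.

For \eqref{eq:slow} we may assume $\rho\le1$. On the event in question, some redraw in $[0,t]$ produces a speed below $\rho$. The expected number of such collisions is at most $Ck_\infty\rho^dt$. By \eqref{eq:W3} and \eqref{eq:count}, the expected number of such reflections is at most $C\rho^{d+1}(1+t)$.

For \eqref{eq:fast}, cut $[0,t]$ at the rings and the reflections. A piece with velocity $w$ lasts at most $D/|w|$. If $|w|\ge1$, it contributes at most $D|w|^{-\alpha}\le2D\phi(w)$ to the integral. The integral is thus at most $t+2D\big(1+N_t+\sum_{t_j\le t}\phi(v_j)\big)$, and \eqref{eq:count} applies.
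\end{proof}

We restate the first two bounds in terms of operators. Given $T\ge1$, split $S_T=\cA+\cB$, where $\cA$ and $\cB$ are obtained from \eqref{eq:S} by restricting to $\{\xi>T\}$ and to $\{\xi\le T\}$. A telescoping sum gives
\begin{equation}\label{eq:duhamel}
S_{nT}=\cA^n+\sum_{j=0}^{n-1}\cA^{n-1-j}\,\cB\,S_{jT}.
\end{equation}
By the Markov property, $\cA^m$ corresponds to the event $\{\xi>mT\}$, on which the speed does not change. So \eqref{eq:survive} and \eqref{eq:slow} give, with $C$ independent of $T$, $m$ and $\rho$,
\begin{equation}\label{eq:AB}
\int_{\{|v|<\rho\}}|\cA^mh|\le C\int_{\{|v|<\rho\}}e^{-\omega mT|v|}\,|h|,\qquad[\cB h]_d\le CT\|h\|_{L^1}.
\end{equation}

\section{Proof of Theorems \ref{thm:1} and \ref{thm:2}}\label{sec:proofs}

\subsection{Doeblin-Harris condition}
Call $(x,y)\in\pO\times\pO$ a \emph{chord} if the open segment between $x$ and $y$ lies in $\Omega$ and $(y-x)\cdot n_x<0<(y-x)\cdot n_y$. The set $\cV$ of chords is symmetric.

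\begin{lemma}\label{lem:chords}
The set $\cV$ is open in $\pO\times\pO$, and any two points of $\pO$ are joined by a finite chain of chords.
\end{lemma}

\begin{proof}
\textbf{Step 1: openness.} Suppose that $(x_i,y_i)\notin\cV$ converges to $(x,y)\in\cV$. For large $i$ the two strict inequalities hold, so the open segment between $x_i$ and $y_i$ contains a point $w_i\in\pO$. Along a subsequence, $w_i$ tends to $x$ or to $y$, say to $x$. The directions of $w_i-x_i$ then tend to a tangent direction at $x$. But they also tend to the direction of $y-x$, a contradiction.

\textbf{Step 2: every $x\in\pO$ is the end of a chord.} Let $\psi(y)=(x-y)\cdot n_x/|y-x|^{3/2}$. Since $\pO$ is $C^2$, $\psi(y)\to0$ as $y\to x$ in $\pO$. Also $\psi>0$ where the inward normal ray from $x$ meets $\pO$. So $\psi$ has a positive maximum on $\pO\setminus\{x\}$, at some point $y$. As a function of $y-x$, $\psi$ is homogeneous of degree $-\frac12$, so it exceeds $\psi(y)$ on the open segment between $x$ and $y$. This segment therefore avoids $\pO$. It starts inwards, so it lies in $\Omega$. Finally, $\nabla\psi(y)$ is parallel to $n_y$, and $(y-x)\cdot\nabla\psi(y)=-\psi(y)/2\neq0$. Hence $(x,y)\in\cV$.

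\textbf{Step 3: connectivity.} By Steps 1 and 2, being joined by a chain is an equivalence relation with open classes. Suppose that a class $P$ has a non-empty complement $P'$ in $\pO$. Both sets are compact. The function $\mathrm{dist}(\cdot,P)-\mathrm{dist}(\cdot,P')$ changes sign on the connected set $\Omega$, so it vanishes at some $w\in\Omega$. The largest open ball centered at $w$ and contained in $\Omega$ is then tangent to $\pO$ at a point of $P$ and at a point of $P'$. These two points form a chord, a contradiction.
\end{proof}

Define a non-zero measure on $G$ by
\[
\nu_0(E)=\int_{\Sigma_-}\int_0^{1\wedge\tau(y,w)}\one_E(y+sw,w)\,b(y,w)\,\d s\,\d\zeta(y)\,\d w .
\]

\begin{prop}\label{prop:doeblin}
For every sufficiently large $T$, there is a positive multiple $\nu_T$ of $\nu_0$ such that
\[
\PP_z(Z_T\in\cdot\,)\ge\nu_T\qquad\text{for all }z=(x,v)\text{ with }|v|\ge r:=3D/T .
\]
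\end{prop}

\begin{proof}
\textbf{Step 1: bounded speeds.} Let $T\ge6$ and $\Lambda>r$. We claim that
\begin{equation}\label{eq:step1}
\PP_z(Z_t\in\cdot\,)\ge c_{T,\Lambda}\,\nu_0\qquad\text{if }r\le|v|\le\Lambda\text{ and }t\in[2T/3,T].
\end{equation}
The clock is silent on $[0,T]$ with probability $e^{-\sigma_\infty T}$, so we may assume $k=0$. Then $x_1$ and $t_1\le T/3$ are deterministic, and $u_1=v$.

For $(x',y)\in\cV$ and $s>0$, a particle leaving $x'$ with velocity $w=(y-x')/s$ next hits the wall at $y$, after a time $s$. For fixed $x'$, the map $(y,s)\mapsto w$ is injective, and $\d w=s^{-d-1}\,(y-x')\cdot n_y\,\d\zeta(y)\,\d s$. Set
\[
\pi(x',y,s)=a(w)\,b(x',w)\,s^{-d-1}\,(y-x')\cdot n_y\quad\text{on }\cV\times(0,\infty),
\]
and $\pi=0$ elsewhere on $\pO\times\pO\times\R$. Let $\pi_1=\pi$ and
\[
\pi_{n+1}(x',y,s)=\int_\R\int_{\pO}\pi_n(x',y',s')\,\pi(y',y,s-s')\,\d\zeta(y')\,\d s',\qquad U=\sum_{n\ge1}\pi_n .
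\]
Since $\cV$ is open, $\pi$ is lower semicontinuous. By Fatou's lemma, so are $\pi_n$ and $U$. By induction, $\pi_n(x',y,s)>0$ for all $s>0$ if a chain of $n$ chords joins $x'$ to $y$: the integrand is lower semicontinuous and positive at one point. By Lemma \ref{lem:chords}, $U$ is thus positive on the compact set $\pO\times\pO\times[1,T]$, and hence bounded below there by a positive constant.

Applying \eqref{eq:W1} at each reflection gives, by induction on $n\ge1$,
\[
\EE_z\big[a(u_{n+1});\ x_{n+1}\in\d y,\ t_{n+1}-t_1\in\d s\big]\ge a(v)\,\pi_n(x_1,y,s)\,\d\zeta(y)\,\d s .
\]
Apply \eqref{eq:W1} once more, and sum over the disjoint events $\{t_{n+1}\le t<t_{n+2}\}$:
\[
\PP_z(Z_t\in E)\ge a(v)\int_{\Sigma_-}\int_0^{1\wedge\tau(y,w)}U(x_1,y,t-t_1-s)\,\one_E(y+sw,w)\,b(y,w)\,\d s\,\d\zeta(y)\,\d w .
\]
Here $t-t_1-s\in[1,T]$, and $a$ is bounded below on $\{|v|\le\Lambda\}$. This proves \eqref{eq:step1}.

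\textbf{Step 2: arbitrary speeds.} Let $|v|\ge r$. The speed can only fall below $r$ after a redraw. So \eqref{eq:slow}, and \eqref{eq:fast} with $\alpha=\frac12$, give
\[
\frac3T\int_0^{T/3}\PP_z\big(|V_s|\notin[r,\Lambda]\big)\,\d s\le CT^{1-d}+C\Lambda^{-1/2}\le\frac12
\]
for $T$ and $\Lambda$ large, uniformly in $z$. Hence $\PP_z(r\le|V_s|\le\Lambda)\ge\frac12$ for some $s\le T/3$. The Markov property at time $s$ and \eqref{eq:step1} with $t=T-s$ give the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm:1}}
By linearity we may assume $g=0$ and $\langle f\rangle=0$. For $T$ large, let $r=3D/T$, let $c_T\in(0,1]$ be the mass of $\nu_T$, and set
\[
F_n=\|S_{nT}f\|_{L^1},\qquad L_n=\int_{\{|v|<r\}}|S_{nT}f| .
\]

\textbf{Step 1: contraction up to the slow mass.} The positive and negative parts $h_\pm$ of $S_{nT}f$ each have mass $F_n/2$, of which at least $F_n/2-L_n$ lies in $\{|v|\ge r\}$. By Proposition \ref{prop:doeblin}, both $S_Th_+$ and $S_Th_-$ are bounded below by $(F_n/2-L_n)\nu_T$. This common part cancels in their difference, so
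\begin{equation}\label{eq:contraction}
F_{n+1}\le(1-c_T)F_n+2c_TL_n .
\end{equation}

\textbf{Step 2: the slow mass.} For $\ell>0$ and $0<p\le d$, Fubini's theorem gives
\[
\int_Ge^{-\ell|v|}|h|=\int_0^\infty\ell e^{-\ell\rho}\Big(\int_{\{|v|<\rho\}}|h|\Big)\d\rho\le C\ell^{-p}[h]_p .
\]
On $\{|v|<r\}$ we have $\omega T|v|\le3$. Therefore \eqref{eq:AB} yields, for all $m\ge0$,
\[
\int_{\{|v|<r\}}|\cA^mh|\le C\int_Ge^{-\omega(m+1)T|v|}|h|\le\frac{C\,[h]_p}{((m+1)T)^p}.
\]
We apply this to each term of \eqref{eq:duhamel}: to $h=f$ with exponent $p$, and to $h=\cB S_{jT}f$ with exponent $d$. Since $[\cB S_{jT}f]_d\le CTF_j$, we obtain
\begin{equation}\label{eq:volterra}
L_n\le\frac{C_1[f]_p}{(n+1)^p}+\frac{C_1}{T^{d-1}}\sum_{j=0}^{n-1}\frac{F_j}{(n-j)^d},
\end{equation}
where $C_1$ does not depend on $T$.

\textbf{Step 3: induction.} Since $p\le d$, we have $i^{-d}l^{-p}\le\max(i,l)^{-p}\min(i,l)^{-d}$ for $i,l\ge1$. Summing over $i+l=n+1$, and using $\sum_li^{0}l^{-d}\le2$, we find
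\begin{equation}\label{eq:conv}
\sum_{j=0}^{n-1}(n-j)^{-d}(j+1)^{-p}\le2^{d+2}(n+1)^{-p}.
\end{equation}
Fix $T$ so large that $2^{d+2}C_1T^{1-d}\le\frac18$. Then fix $n_0$ such that $1-c_T/2\le\big(\frac{n+1}{n+2}\big)^p$ for all $n\ge n_0$, and let $H=\max\big(8C_1,(n_0+1)^p\big)[f]_p$. We claim that
\[
F_n\le H(n+1)^{-p}\qquad\text{for all }n\ge0 .
\]
For $n\le n_0$ this follows from $F_n\le\|f\|_{L^1}$. Suppose it holds up to some $n\ge n_0$. Then \eqref{eq:volterra} and \eqref{eq:conv} give $L_n\le\frac14H(n+1)^{-p}$, and \eqref{eq:contraction} gives
\[
F_{n+1}\le(1-c_T/2)\,H(n+1)^{-p}\le H(n+2)^{-p}.
\]
This proves the claim. As $t\mapsto\|S_tf\|_{L^1}$ is non-increasing, \eqref{eq:poly} follows.

\textbf{Step 4: the exponential case.} Under Hypothesis \ref{H3}, Proposition \ref{prop:speeds} gives, for $T$ large and every $z$,
\[
\PP_z(|V_T|<r)\le e^{-\sigma_0T}+CT^{1-d}\le\tfrac12 .
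\]
By Proposition \ref{prop:doeblin}, $\PP_z(Z_{2T}\in\cdot\,)\ge\frac12\nu_T$ for every $z$. The cancellation of Step 1 now gives $\|S_{2T}f\|_{L^1}\le(1-c_T/2)\|f\|_{L^1}$ whenever $\langle f\rangle=0$. Iterating proves \eqref{eq:exp}.\qed

\begin{rmk}[Free transport]
If $k=0$, then \eqref{eq:slow} holds with $\rho^{d+1}$. The same proof then gives \eqref{eq:poly} for all $p\le d+1$, and the proof below gives $[f_\infty]_d<\infty$. Bounded data thus converge to $f_\infty$ at rate $t^{-d}$, without logarithmic loss.
\end{rmk}

\subsection{Proof of Theorem \ref{thm:2}}
The decay estimates in \textit{ii} and \textit{iii} are Theorem \ref{thm:1} with $g=f_\infty$. It remains to construct $f_\infty$ and to bound its moments.

\textbf{Step 1: existence and uniqueness.} Let $g$ be a probability density with $[g]_d<\infty$. By \eqref{eq:slow}, $[S_sg]_d\le[g]_d+C$ for $s\le1$. So \eqref{eq:poly} gives $\|S_{t+s}g-S_tg\|_{L^1}\le C_g(1+t)^{-d}$ for $s\le1$. Since $d\ge2$, $S_tg$ converges in $L^1$ as $t\to\infty$, and its limit $f_\infty$ is an invariant probability density. By \eqref{eq:poly}, $S_tf\to\langle f\rangle f_\infty$ whenever $[f]_d<\infty$. By density and contraction this extends to all $f\in L^1(G)$, which gives uniqueness.

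\textbf{Step 2: moments.} Summing over dyadic shells shows that
\begin{equation}\label{eq:dyadic}
\int_{\{|v|<\rho\}}|v|^{-q}|h|\le C\rho^{p-q}[h]_p\qquad\text{for }0<q<p .
\end{equation}
Apply \eqref{eq:duhamel} to $f_\infty$ with $T=1$. By \eqref{eq:survive} and dominated convergence, $\cA^nf_\infty\to0$ in $L^1$, so $f_\infty=\sum_{m\ge0}\cA^m\cB f_\infty$. For $\rho\le1$, \eqref{eq:AB} and \eqref{eq:dyadic} give
\[
\int_{\{|v|<\rho\}}f_\infty\le C\int_{\{|v|<\rho\}}\sum_{m\ge0}e^{-\omega m|v|}\,\cB f_\infty\le C\int_{\{|v|<\rho\}}\frac{\cB f_\infty}{|v|}\le C\rho^{d-1}.
\]
Thus $[f_\infty]_{d-1}<\infty$. Under Hypothesis \ref{H3} we may replace $e^{-\omega m|v|}$ by $e^{-\sigma_0m}$, and we get $[f_\infty]_d<\infty$. By \eqref{eq:dyadic}, $|v|^{-p}f_\infty$ is integrable for $p<d-1$ in general, and for $p<d$ under Hypothesis \ref{H3}.

Finally, integrating \eqref{eq:fast} with $t=1$ against the invariant density gives $\int_G|v|^{1-\alpha}f_\infty<\infty$ for all $\alpha\in(0,1)$. Since $2\delta p<1$, we conclude that $f_\infty\in L^1_{m_p}(G)$ in the stated ranges.\qed

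\section{Counter-example for the integrability of the steady state}\label{sec:counter}

We prove Theorem \ref{thm:3}. In this example, collisions near the origin produce very slow particles, which then rarely collide again.

\textbf{Step 1: a lower bound on the spatial density.} Proposition \ref{prop:doeblin} with $T$ large gives $f_\infty=S_Tf_\infty\ge c\,\nu_0$. Here $b=M|v\cdot n_x|$, so by \eqref{eq:flux} the measure $\nu_0$ has density $M(v)\one_{\{\tau(x,-v)\le1\}}\ge M(v)\one_{\{|v|\ge2\}}$. Hence $\int f_\infty(x,v)\,\d v\ge c$ for almost every $x\in\Omega$.

\textbf{Step 2: a lower bound on the slow mass.} Let $\epsilon\in(0,\frac12)$, $\rho=e^{-1/\epsilon}$ and $t=\epsilon/(2\rho)$, and start the process from $f_\infty$. Consider the collisions in $[0,t]$ that occur in the shell $\{\epsilon<|x|<3\epsilon/2\}$ and produce a speed below $\rho$. In this shell $k(x,v,v')=1$ for $|v'|<\rho$. By Step 1 and stationarity, the expected number of these collisions is at least $c\,t\,\epsilon^d\rho^d$.

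After any one of them, a free flight up to time $t$ stays in $\{|x|<2\epsilon\}$, where $\sigma\le C\rho^{d/2}\le C\rho$. So, with conditional probability at least $e^{-C\rho t}\ge c$, this collision is the last jump before time $t$. At most one jump is the last, and therefore
\begin{equation}\label{eq:lower}
\int_{\{|v|<\rho\}}f_\infty=\PP(|V_t|<\rho)\ge c\,t\,\epsilon^d\rho^d\ge\frac{c\,\rho^{d-1}}{|\log\rho|^{d+1}}\qquad\text{for all }\rho<e^{-2}.
\end{equation}

\textbf{Step 3: conclusion.} Let $p>d-1$. By \eqref{eq:lower}, $[f_\infty]_p=\infty$, so $f_\infty\notin L^1_{m_p}(G)$ by \eqref{eq:compare}. Now let $f$ be a probability density supported in $\{|v|\ge1\}$. By \eqref{eq:slow} and \eqref{eq:lower}, for all $t\ge0$ and $\rho<e^{-2}$,
\[
\|S_tf-f_\infty\|_{L^1}\ge\rho^{d-1}\Big(\frac c{|\log\rho|^{d+1}}-C(1+t)\rho\Big).
\]
Choosing $\rho=t^{-q}$ with $1<q<p/(d-1)$ shows that $t^p\|S_tf-f_\infty\|_{L^1}\to\infty$.\qed

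\end{document}
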